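\documentclass{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amssymb,fullpage}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sU}{\mathsf U}\newcommand{\sP}{\mathsf P}\newcommand{\sB}{\mathsf B}
\newcommand{\cR}{\mathcal R}\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Lie}{Lie}
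\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\vol}{vol}

\title{Values at $s=1$ of $L$-functions of arithmetic schemes and their Picard stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Lichtenbaum and Ramachandran proved that a conjectural formula for the zeta function of a regular arithmetic surface at $s=1$ is equivalent to the Birch--Swinnerton-Dyer conjecture for a Jacobian. We extend the formula and the equivalence to flat projective $\Z$-schemes of any dimension, with arbitrary singularities and with coefficients in a lattice for a finite group action. The $L$-function is that of the Picard stack; in dimension two it is the whole zeta function or Artin $L$-function. The formula includes the sign and the power of two, and every abelian variety occurs.
\end{abstract}
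\maketitle

\section{Introduction and statement of results}

Let $X$ be a scheme, projective and flat over $S=\Spec\Z$. If $X$ is a regular arithmetic surface, a conjecture of Lichtenbaum \cite{Li} predicts that, up to a power of two, the leading coefficient of its zeta function at $s=1$ is
\begin{equation}\label{LRconj}
\zeta^*(X,1)=\pm\chi(X,1).
\end{equation}
The Euler characteristic $\chi(X,1)$ is built from the units, the Picard group, the Brauer group and the coherent cohomology of $X$. The main theorem of Lichtenbaum and Ramachandran \cite{LR} is that \eqref{LRconj} is equivalent to the Birch--Swinnerton-Dyer (BSD) conjecture for the Jacobian of the generic fibre. We prove such an equivalence with no condition on the dimension or the singularities of $X$, and with twisted coefficients.

\subsection{History}
The question goes back to Artin and Tate \cite{Ta}, who considered fibred surfaces over finite fields. For regular arithmetic surfaces, Flach and Siebel \cite{FS} proved that the conjecture of Flach and Morin \cite{FM} at $s=1$ is equivalent to BSD. Their theorem already includes the power of two. Both \cite{LR} and \cite{FS} compare the invariants of $X$ one by one with those of the N\'eron model, using results specific to regular surfaces. Both concern Jacobians only, whereas an abelian variety over $\overline\Q$ need not be isogenous to a Jacobian \cite{Ts}. In higher relative dimension, Geisser \cite{Ge} compared the Brauer and Tate--Shafarevich groups over function fields.

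In dimension one, formulas allowing singularities or coefficients are due to Jordan--Poonen \cite{JP}, Tran \cite{Tr} and A.~Morin \cite{Mo1,Mo2}; see also Geisser--Suzuki \cite{GS} for $1$-motives over function fields. From Ono \cite{On} and \cite{Tr,Mo1,Mo2,GS} we take the method of combining a multiplicative Euler characteristic with Artin induction. Our regulator complex is modelled on those of \cite{FM,Mo2}, and our treatment of heights is Bloch's \cite{Bl}.

\subsection{The conjecture for arithmetic schemes}
We fix the following data:
\begin{itemize}
\item a scheme $X$, projective and flat over $S$, which may be reducible or non-reduced;
\item a finite group $\Gamma$ acting on $X$, with arbitrary ramification;
\item a $\Z[\Gamma]$-module $M$, free of finite rank over $\Z$.
\end{itemize}
When $\Gamma=1$ and $M=\Z$ we drop $M$ from the notation.

For a prime $p$, choose a prime $\ell\nmid p[\Gamma]$ and put $E_p^i=H^i(X_{\overline\F_p},\Q_\ell)$ for $i=0,1$. Let $E^2_p\subset H^2(X_{\overline\F_p},\Q_\ell)$ be the subspace such that $E^2_p(1)$ is spanned by the Chern classes of the line bundles on $X\otimes\Z_p^{sh}$. With $\phi_p$ the geometric Frobenius, set
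\[
L(X,M,s)=\prod_p\prod_{i=0}^2\det\bigl(1-\phi_pp^{-s}\mid (E^i_p\otimes M)^\Gamma\bigr)^{(-1)^{i+1}}.
\]
If $\dim X\le2$, every line bundle on $X_{\overline\F_p}$ lifts (EGA IV 21.9.12), so the $E_p^i$ make up all of the cohomology. By the trace formula, $L(X,M,s)$ is then the Artin $L$-function of $M$ on $X/\Gamma$. In particular, $L(X,s)=\zeta(X,s)$ in this case.

Let $A_X$ be the maximal abelian quotient of $\Pic^0_{X_\Q/\Q}$, and let $A$ be the identity component of $(A_X\otimes M)^\Gamma$. Let $n$ be the rank of the Galois invariants of $(\NS(X_{\overline\Q})\otimes M)^\Gamma$.

Put $T=M\otimes\Gm$, and write $H^i_\Gamma$ for equivariant \'etale cohomology. The role of the Brauer group is played by
\[
\sB=\ker\Bigl(H^2_\Gamma(X,T)\to H^2_\Gamma(X_\R,T)\times\prod_pH^2_\Gamma(X\otimes\Z_p^{sh},T)\Bigr).
\]
In \S\ref{euler} we define an integer $\nu(X,M)$ and a positive real number $\chi(X,M)$. Their ingredients are $H^0_\Gamma(X,T)$, $H^1_\Gamma(X,T)$ and $\sB$, the multiplicative functions and line bundles on the stack of equivariant $T$-torsors, and periods normalized by the coherent cohomology of $X$.

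\begin{conjecture}\label{conj}
The group $\sB$ is finitely generated, $L(X,M,s)$ continues meromorphically to $s=1$, and
\[
L(X,M,s)\sim(-1)^n\,\chi(X,M)\,(s-1)^{\nu(X,M)}\qquad(s\to1).
\]
\end{conjecture}

For a regular arithmetic surface this is \eqref{LRconj}, with the sign, the power of two and the order of vanishing specified (Proposition \ref{surface}).

Let $\Omega_A$ be the N\'eron volume of $A(\R)$, let $c_p$ be the Tamagawa numbers, and let $\Theta_A>0$ be the N\'eron--Tate regulator. When $\Sha(A)$ is finite, put
\[
\beta(A)=\frac{\Omega_A\cdot\prod_pc_p\cdot\Theta_A\cdot[\Sha(A)]}{[A(\Q)_{tor}]\cdot[A^t(\Q)_{tor}]}.
\]
The finiteness of $\Sha(A)$ and the number $\beta(A)$ are isogeny invariants \cite[I, \S7]{ADT}. The \emph{BSD conjecture for $A$} says that $\Sha(A)$ is finite, that $L(A,s)$ continues meromorphically to $s=1$, and that $L(A,s)\sim\beta(A)(s-1)^{\rk A(\Q)}$.

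\begin{theorem}\label{main}
The group $\sB$ is finitely generated if and only if $\Sha(A)$ is finite. In that case $\chi(X,M)$ is defined, the function $L(X,M,s)L(A,s)$ is meromorphic on $\mathbb C$, and
\begin{equation}\label{mainid}
L(X,M,s)\,L(A,s)\sim(-1)^n\,\chi(X,M)\,\beta(A)\,(s-1)^{\nu(X,M)+\rk A(\Q)}.
\end{equation}
Hence Conjecture \ref{conj} is equivalent to the BSD conjecture for $A$.
\end{theorem}

\begin{corollary}\label{cor}
(i) Conjecture \ref{conj} is true when $A=0$, for instance whenever $H^1(X_\Q,\cO)=0$.

(ii) Conjecture \ref{conj} for all $X$ of dimension three, with trivial coefficients, is equivalent to the BSD conjecture for all abelian varieties over all number fields.
\end{corollary}

\begin{remark}
(i) In dimension two, the theorem relates Artin $L$-functions of arithmetic surfaces to BSD for Prym varieties. It covers open surfaces too. Given a closed $\Gamma$-stable $Y\subset X$, glue two copies of $X$ along $Y$ and let $\Z/2$ exchange them. The result is flat and projective, and its $L$-function with coefficients in $M\otimes\mathrm{sgn}$ is the Artin $L$-function of $X-Y$.

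(ii) If $\dim X>2$, then $L(X,s)$ is only a factor of $\zeta(X,s)$; Proposition \ref{regular} computes it for regular $X$. We make no claim about the other factors, which BSD does not govern. For example, if $X$ is the projective line over an arithmetic surface with Jacobian $J$, they contribute the leading coefficient of $L(J,s)$ at $s=0$.\qed
\end{remark}

\subsection{Plan of the paper}
The Euler characteristic is defined in \S\ref{euler} for a two-term complex of smooth groups over $\Z$. In \S\ref{picard} we present the stack of $T$-torsors by such a complex. In \S\ref{tools} we prove a duality theorem and deduce that the Euler characteristic is multiplicative. Theorem \ref{main} is proved in \S\ref{proof} by reduction to $\Z$, $\mathbb G_a$, $\Gm$ and abelian varieties. The comparison with \cite{LR} is made in \S\ref{compare}.

\subsection*{Notations}
The order of a finite group $N$ is $[N]$. For an abelian group $N$, we put $N^\vee=\Hom(N,\Q/\Z)$ and write $V_\ell N$ for the rational Tate module. For a number field $F$, the symbols $r_1,r_2,d_F,h,w,R_F$ have their usual meaning. The rings $\Z_p^h$ and $\Z_p^{sh}$ are the henselization and the strict henselization of $\Z_{(p)}$.

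Sheaves and Ext groups are taken on the category of smooth schemes over the base, with the \'etale topology. Ext groups out of a sheaf coming from the small \'etale site can be computed on that site. The groups $H^i_c$ are those of \cite[II, \S2]{ADT}, so that $H^3_c(S,\Gm)=\Q/\Z$.

\section{The Euler characteristic}\label{euler}

\subsection{Measures}
Let $H$ be a commutative real Lie group with finitely generated group of components. Put $H^*=\Hom_{cont}(H,\R)$ and $V(H)=H^{**}$. The map $H\to V(H)$ has compact kernel and closed cocompact image. A Haar measure on $H$ therefore determines a Haar measure $\mu(H)$ on $V(H)$: we require the two to be compatible with the probability measures on the kernel and the cokernel. Here and below, \emph{compatible} means that Fubini's formula holds.

A finitely generated group $N$ is given the counting measure. Then $V(N)=N\otimes\R$, and the image of $N$ has covolume $[N_{tor}]$, as for the integral structures of \cite{LR}. We give $N^*$ the dual measure $\mu(N^*)$, for which $\Hom(N,\Z)$ has covolume $[N_{tor}]^{-1}$.

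\begin{lemma}\label{fubini}
The functor $V$ takes a bounded exact sequence with compatible measures to an exact sequence with compatible measures.
\end{lemma}
\begin{proof}
It is enough to treat a short exact sequence. Exactness holds because continuous homomorphisms to $\R$ extend from closed subgroups. Choose compatible measures on the three vector spaces. By the snake lemma and Fubini's theorem, the ratio $\vol(\mathrm{coker})/\vol(\ker)$ of the map $H\to V(H)$ is then multiplicative. The measure $\mu(H)$ is the one that makes this ratio $1$.
\end{proof}

Given a bounded exact sequence of finite dimensional real vector spaces with Haar measures $\mu_i$, we regard $\prod\mu_i^{(-1)^i}$ as a positive number. It is homogeneous of the indicated degree in each $\mu_i$, and it equals $1$ when the measures are compatible.

\subsection{Models}
Let $Q$ be a commutative group algebraic space, smooth and quasi-separated over $S$. The identity components of its fibres form an open subgroup $Q^\circ$ of finite type, and $\Phi_Q=Q/Q^\circ$ is \'etale over $S$. We call $Q$ a \emph{model} if $\Phi_Q$ is $\Z$-constructible, that is, has finitely generated stalks and is locally constant on a dense open subset. Models need not be separated.

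We write $A_Q$ for the maximal abelian quotient of $Q^\circ_\Q$, and put
\[
L(Q,s)=\prod_pL_p(Q,s),\qquad
L_p(Q,s)=\frac{\det(1-\phi_pp^{1-s}\mid V_\ell Q(\overline\F_p))}{\det(1-\phi_pp^{1-s}\mid \Phi_Q(\overline\F_p)\otimes\Q)}.
\]
The local factors have rational coefficients, independent of $\ell\ne p$.

A \emph{pair} is a complex of models $K=[Q'\to Q]$ in degrees $-1$ and $0$. We identify $Q$ with $[0\to Q]$. To a pair we attach the groups
\begin{gather*}
\sU=H^{-1}(S,K),\qquad \sP=H^0(S,K),\qquad \sB=\ker\bigl(H^1(S,K)\to H^1(\R,K)\bigr),\\
\sU_\infty=H^{-1}(\R,K),\qquad \sP_\infty=H^0(\R,K),\qquad D^i=\Ext^i_S(K,\Gm)\quad(i=0,1).
\end{gather*}
Let $\mathfrak u$ and $\mathfrak p$ be the kernel and cokernel of $\Lie Q'\to\Lie Q$. The Lie groups $\sU_\infty$ and $\sP_\infty$ have Lie algebras $V(\mathfrak u)$ and $V(\mathfrak p)$. They receive Haar measures from $\mu(\mathfrak u)$ and $\mu(\mathfrak p)$.

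\subsection{Regulators}
Let $\cR(K)$ be the mapping fibre of
\begin{equation}\label{regmap}
R\Gamma(S,K)\otimes\R\to R\Gamma(\R,K)\otimes\R\simeq K(\R)\otimes\R\to V(K(\R)),
\end{equation}
where $V$ is applied termwise. The functor $Q\mapsto V(Q(\R))$ is exact. So, using Godement resolutions, we may view $\cR$ as an exact functor to complexes. We have $H^i\cR(K)=0$ for $i\geq2$, because sheaves of $\Q$-vector spaces on $S$ have no cohomology above degree one. The map $\log|\cdot|$ identifies $H^1\cR(\Gm)$ with $\R$.

An element of $D^0$ is a map $K\to\Gm$, and it induces $H^1\cR(K)\to\R$. An element of $D^1$ is the class of an extension $0\to\Gm\to[Q'\to\tilde Q]\to K\to0$, and it has a connecting map $H^0\cR(K)\to\R$. These Yoneda products define
\[
\rho^i:H^{1-i}\cR(K)\to(D^i)^*\qquad(i=0,1).
\]

\begin{definition}
The pair $K$ is \emph{admissible} if $\sU,\sP,\sB,D^0,D^1$ are finitely generated, $H^{-1}\cR(K)=0$, and $\rho^0,\rho^1$ are bijective. The cohomology sequence of \eqref{regmap} then reads
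\begin{equation}\label{seven}
0\to V(\sU)\to V(\sU_\infty)\to(D^1)^*\to V(\sP)\to V(\sP_\infty)\to(D^0)^*\to V(\sB)\to0,
\end{equation}
and we put
\[
\chi(K)=\frac{\mu(\sU_\infty)\,\mu(\sP)\,\mu((D^0)^*)}{\mu(\sU)\,\mu((D^1)^*)\,\mu(\sP_\infty)\,\mu(\sB)},\qquad \nu(K)=\rk D^0-\rk D^1.
\]
\end{definition}

\subsection{The case of an arithmetic scheme}
Let $\pi:[X/\Gamma]\to S$ be the quotient stack, and put $\mathfrak t=M\otimes\cO_X$. The group $H^1_\Gamma(X,\mathfrak t)$ classifies deformations of the trivial equivariant $T$-torsor over $\Z[t]/(t^2)$. Call a class \emph{unobstructed} if the deformation extends over $\Z[[t]]$.

\begin{proposition}\label{present}
There is a pair $K=[Q'\to Q]$, with $Q'$ affine and with connected fibres, that has the following properties.

(i) $K\simeq(\tau_{\le1}R\pi_*T)[1]$. We have $\sU=H^0_\Gamma(X,T)$ and $\sP=H^1_\Gamma(X,T)$, and likewise over $\R$. The group $\sB(K)$ is the group $\sB$ of the introduction.

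(ii) $\mathfrak u=H^0_\Gamma(X,\mathfrak t)$, and $\mathfrak p$ is the group of unobstructed classes. It has finite index in $H^1_\Gamma(X,\mathfrak t)$, and index one if $H^2_\Gamma(X,\mathfrak t)$ is torsion-free.

(iii) $L(X,M,s)=L(Q,s)/L(Q',s)$.

(iv) $A_Q$ is isogenous to $A$, and $\Phi_Q(\overline\Q)\otimes\Q\cong(\NS(X_{\overline\Q})\otimes M)^\Gamma\otimes\Q$.
\end{proposition}

We define $\chi(X,M)=\chi(K)$ and $\nu(X,M)=\nu(K)$ whenever $K$ is admissible.

\begin{remark}
The restriction to unobstructed classes is empty for surfaces with trivial coefficients, but it is necessary in general. Take $X=\Spec\Z[i]$, let $\Gamma$ be generated by conjugation, and let $M=\Z$. Then $H^1_\Gamma(X,\mathfrak t)=\Z/2$. An extension of the non-zero class would give $u=1+bit+\cdots$ with $b$ odd and $u\bar u=1$. This is impossible, since the coefficient of $t^2$ in $u\bar u$ is odd. Using all of $H^1_\Gamma(X,\mathfrak t)$ would thus change $\chi$ by a factor $2$, and would make the formula of Corollary \ref{cor}(i) false.\qed
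\end{remark}

\section{The Picard stack}\label{picard}

This section proves Proposition \ref{present}. Let $m=\rk M$.

\subsection{Rigidification}
A \emph{rigidificator} is a closed subscheme $Z\subset X$, finite and flat over the base, such that $\cO(X_W)\to\cO(Z_W)$ is injective for every $W$. Raynaud proved that rigidificators exist for proper flat schemes over a discrete valuation ring. He also proved that, over any base, line bundles trivialized along a rigidificator are parametrized by an algebraic space $\Pic_Z$ locally of finite presentation. See \cite[2.2.3, 2.3.1]{Ra} and \cite[8.1, 8.3]{BLR}.

There is a finitely generated group $N$ with $\cO(X_W)=\Hom(N,\cO(W))$ for all $W$ (EGA III 7.7.6). The subscheme $Z$ is a rigidificator exactly when $\Hom(\cO(Z),\Z)\to N$ is onto. So the closure of a rigidificator over some $\Z_{(p)}$ is a rigidificator away from finitely many primes. A finite union of such closures is a rigidificator $Z$ over $S$.

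Let $\Pi(W)$ be the group of equivariant $T$-torsors on $X_W$ with a trivialization of the underlying torsor on $Z_W$. The functor of isomorphisms between two line bundles on $X_W$ is affine and of finite presentation over $W$. Hence $\Pic_Z$ is quasi-separated, and the map $\Pi\to\Pic_Z^m$ that forgets the equivariant structure is affine and of finite presentation. So $\Pi$ is a quasi-separated group algebraic space, locally of finite type. Its generic fibre is smooth, by Cartier's theorem.

Put $Q'=\Res_{Z/S}\Gm^m$. Changing the trivialization of the trivial torsor gives a map $Q'\to\Pi$. Every $T$-torsor on $Z_W$ is trivial locally on $W$, so the stack of equivariant torsors is $[\Pi/Q']$.

\subsection{Smoothening}
We apply N\'eron's smoothening process \cite[3.3, 7.1]{BLR}. Its steps commute with \'etale localization, so it is available for algebraic spaces. By translation, the defect of smoothness at any $\Z_p^{sh}$-point of $\Pi$ is the length of the $p$-primary torsion of $e^*\Omega_{\Pi/S}$, where $e$ is the zero section. It vanishes for almost all $p$.

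If the defect at $p$ is positive, dilate $\Pi$ along the closure of the set of $\overline\F_p$-points that lift to $\Z_p^{sh}$. This centre is a smooth subgroup. So the result is again a group, and its defect is smaller \cite[7.1, Lemma 4]{BLR}. Every map from a smooth $S$-scheme lifts uniquely to the dilatation.

After finitely many steps we have a group, affine and of finite type over $\Pi$, that is smooth along all $\Z_p^{sh}$-points for all $p$. Let $Q$ be its smooth locus. Every closed point of a smooth $S$-scheme $W$ lies on a $\Z_p^{sh}$-point, so
\begin{equation}\label{smoothpts}
Q(W)=\Pi(W)\quad\text{for all smooth }W,\qquad Q_\Q=\Pi_\Q.
\end{equation}
Thus $Q$ is a group and $Q'\to\Pi$ lifts to $Q$. Statement (i) follows from \eqref{smoothpts} and the Leray spectral sequence. Enlarging $Z$ gives a quasi-isomorphism of complexes that respects all the constructions of \S\ref{euler}, so $\chi(X,M)$ does not depend on $Z$.

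\subsection{The group $Q$ is a model}
We use the following facts from \cite[\S\S4, 5, 7]{Kl}. The numerically trivial classes form an open subfunctor $\Pic^\tau_{X/S}$ of finite type. The N\'eron--Severi groups of the geometric fibres are finitely generated. On an integral projective variety of dimension $d\ge1$ with ample class $H$, a line bundle $\mathcal L$ is numerically trivial if $\mathcal L\cdot H^{d-1}=0$ and, when $d\ge2$, also $\mathcal L^2\cdot H^{d-2}=0$.

Let $Q^\tau\subset Q$ be the inverse image of $(\Pic^\tau_{X/S})^m$. It is an open subgroup of finite type, so $Q^\tau/Q^\circ$ is constructible. The stalks of $Q/Q^\tau$ embed in the $m$-th powers of the N\'eron--Severi groups modulo torsion, and hence are finitely generated.

It remains to see that, for almost all $p$, the stalk of $Q/Q^\tau$ at $p$ maps bijectively to the generic stalk. Surjectivity follows by spreading out a finite set of generators. For almost all $p$, the reduced irreducible components of $X_{\overline\F_p}$ are specializations of those of $X_{\overline\Q}$. For such $p$, the numerical criterion shows that a line bundle on $X\otimes\Z_p^{sh}$ that is numerically trivial on the generic fibre is so on the special fibre. This gives injectivity.

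\subsection{Lie algebras}
Evaluating $[\Pi/Q']$ on $\Z[t]/(t^2)$ gives an exact sequence
\[
0\to H^0_\Gamma(X,\mathfrak t)\to\Lie Q'\to\Lie\Pi\to H^1_\Gamma(X,\mathfrak t)\to0.
\]
The map $\Lie Q\to\Lie\Pi$ has torsion-free source and is rationally bijective. So $\mathfrak u$ is as claimed, and $\mathfrak p$ is a subgroup of finite index in $H^1_\Gamma(X,\mathfrak t)$.

As $Q$ is smooth, each of its tangent vectors extends compatibly over all $\Z[t]/(t^k)$. By Grothendieck's existence theorem, the classes in $\mathfrak p$ are therefore unobstructed. Conversely, a torsor over $\Z[[t]]$ that is trivial at $t=0$ can be rigidified so as to give a point of $\Pi(\Z[[t]])$ that vanishes at $t=0$. The map $\Z\to\Z[[t]]$ is regular, so by Popescu's theorem $\Z[[t]]$ is a filtered colimit of smooth $\Z$-algebras. By \eqref{smoothpts} the point comes from $Q$, and its first order term lies in $\mathfrak p$.

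The successive obstructions to extending a deformation lie in $H^2_\Gamma(X,\mathfrak t)$. They are torsion, because $\Pi_\Q$ is smooth. This proves (ii).

\subsection{Euler factors and the generic fibre}
Put $O=\Z_p^{sh}$ and $H^i=H^i_\Gamma(X_O,T)$. There is an exact sequence
\[
0\to H^0\to Q'(O)\to Q(O)\to H^1\to0.
\]
Since $\ell\nmid[\Gamma]$, we have $H^i=(H^i(X_O,\Gm)\otimes M)^\Gamma$ after localization at $\ell$. By Hensel's lemma, $\cO(X_O)^\times$, $Q'(O)$ and $Q^\circ(O)$ are $\ell$-divisible, and the last two have the same $\ell$-power torsion as their reductions. Therefore
\[
0\to V_\ell H^0\to V_\ell Q'(\overline\F_p)\to V_\ell Q(\overline\F_p)\to V_\ell H^1\to0
\]
is exact, and the $\ell$-adic completion of $H^1$ is $\Phi_Q(\overline\F_p)\otimes\Z_\ell$. Kummer theory and proper base change identify $V_\ell H^0$, $V_\ell H^1$ and $\Phi_Q(\overline\F_p)\otimes\Q_\ell$ with $(E^i_p\otimes M)^\Gamma(1)$ for $i=0,1,2$. This proves (iii).

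Finally, the forgetful map $Q_\Q\to(\Pic_{X_\Q/\Q}\otimes M)^\Gamma$ has affine kernel. By corestriction, its cokernel is killed by $[\Gamma]$. This proves (iv).\qed

\section{Towards the main theorem: duality and multiplicativity}\label{tools}

\subsection{Models with connected fibres}
Let $j$ and $i_p$ be the inclusions of the generic and closed points of $S$. On smooth schemes we have $R^1j_*\Gm=0$ and an exact sequence $0\to\Gm\to j_*\Gm\to\bigoplus_pi_{p*}\Z\to0$. For any pair this gives an exact sequence
\begin{equation}\label{loc}
0\to D^0\to\Hom_\Q(K_\Q,\Gm)\to\bigoplus_p\Hom_{\F_p}(\pi_0(K_p),\Z)\to D^1\to\Ext^1_\Q(K_\Q,\Gm),
\end{equation}
where $\pi_0(K_p)$ is the fibre at $p$ of the cokernel of $\Phi_{Q'}\to\Phi_Q$.

Now let $Q=Q^\circ$ and $G=Q_\Q$. The map from the compact group $Q(\hat\Z)=\prod_pQ(\Z_p)$ to the finite adelic points $G(\mathbb A_f)$ is open with finite kernel. Choose an open subgroup $\kappa\subset Q(\hat\Z)$ on which it is injective. Put $\sP_\kappa=G(\Q)\cap\kappa$ and $\mathrm{Cl}_\kappa=G(\mathbb A_f)/G(\Q)\kappa$.

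\begin{lemma}\label{conn}
(i) For $i=0,1$ and any dense open $S'\subset S$, we have $D^i=\Ext^i_{S'}(Q,\Gm)=\Ext^i_\Q(G,\Gm)$. These groups are finitely generated, and $D^1$ is finite if $A_Q=0$.

(ii) The group $\sP_\kappa$ is finitely generated, $\mathrm{Cl}_\kappa$ is finite, and there is an exact sequence
\begin{equation}\label{adelic}
0\to\sP_\kappa\to\sP\to Q(\hat\Z)/\kappa\to\mathrm{Cl}_\kappa\to\sB\to\Sha(G)\to0.
\end{equation}
\end{lemma}
\begin{proof}
(i) The fibres of $Q$ and of $Q\times Q$ are connected and normal, so they have $H^0(-,\Z)=\Z$ and $H^1(-,\Z)=0$. Hence $\Hom$ and $\Ext^1$ from $Q$ to $\bigoplus i_{p*}\Z$ vanish, which gives the equalities. The group $G$ is an extension of $A_Q$ by the product of a torus and a vector group. For these three groups, $(\Hom,\Ext^1)$ into $\Gm$ is respectively $(0,A_Q^t(\Q))$, $(H^0(\Q,Y),H^1(\Q,Y))$ and $(0,0)$, where $Y$ is the character lattice.

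(ii) For linear groups the two finiteness statements are classical \cite{Bo}. They extend to $G$ by the Mordell--Weil theorem, and because $G(\mathbb A_f)\to A_Q(\mathbb A_f)$ is open with compact target. By Lang's theorem and Hensel's lemma, $H^i(\Z_p^h,Q)=0$ for $i\ge1$. The localization sequence therefore gives
\[
0\to Q(\Z)\to G(\Q)\times Q(\hat\Z)\to G(\mathbb A_f)\to\sB\to\Sha(G)\to0.
\]
Here we have replaced henselizations by completions. This is allowed because algebraic points are dense in $G(\Q_p)$, and a $\Z_p$-point with algebraic generic point is defined over $\Z_p^h$. The sequence \eqref{adelic} follows.
\end{proof}

\begin{lemma}\label{dilate}
Let $Q=Q^\circ$, and let $G\to G''$ be a surjection onto a semi-abelian variety. Then there is an exact sequence of models of finite type $0\to Q_0\to Q_1\to Q_2\to0$ in which $Q_1,Q_2$ have connected fibres, and $Q_1\to Q_2$ is smooth with generic fibre $G\to G''$.
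\end{lemma}
\begin{proof}
Start with $Q_1=Q$, and let $Q_2$ be the identity component of the N\'eron lft-model of $G''$ \cite[10.1]{BLR}. The cokernel of $\Lie Q_1\to\Lie Q_2$ is finite. Suppose that $p$ divides its order.

Dilate both groups at the origin of the fibre at $p$. This multiplies both Lie algebras by $p$, and makes the map of special fibres a non-surjective linear map of vector groups. Now dilate $Q_2$ along the image of this linear map. The result is smooth with connected fibres, and the map from $Q_1$ lifts to it. Its Lie algebra is strictly smaller than before, so the cokernel has become smaller.

After finitely many repetitions, $\Lie Q_1\to\Lie Q_2$ is onto. Then $Q_1\to Q_2$ is smooth, and it is surjective because the fibres are connected.
\end{proof}

\subsection{Duality}

\begin{proposition}\label{duality}
Let $Q$ be a model.

(i) The groups $\sP$, $D^0$ and $D^1$ are finitely generated.

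(ii) If $\Sha(A_Q)$ is finite, the Yoneda product gives an isomorphism $H^2_c(S,Q)\cong(D^1)^\vee$.

(iii) If $Q$ is of finite type and $A_Q=0$, then $D^1$, $H^1(S,Q)$ and $H^2(S,Q)$ are finite.

(iv) The group $\sB$ is finitely generated if and only if $\Sha(A_Q)$ is finite.
\end{proposition}
\begin{proof}
Put $\Phi=\Phi_Q$. We recall Artin--Verdier duality \cite[II.3.1]{ADT}. For $i=0,1$, the groups $H^i(S,\Phi)$ and $D^i(\Phi)$ are finitely generated, and $H^{3-i}_c(S,\Phi)\cong D^i(\Phi)^\vee$. Also, $\Ext^2_S(\Phi,\Gm)$ is a torsion group, isomorphic to $H^1_c(S,\Phi)^\vee$. Together with Lemma \ref{conn}, this gives (i).

(ii) Suppose first that $Q=Q^\circ$. We show that the maps of torsion groups
\[
\alpha^i:H^{3-i}_c(S,Q)\to(D^i)^\vee\qquad(i=0,1)
\]
are bijective on $\ell$-primary parts, for each prime $\ell$. By Lemma \ref{conn}(i) and the vanishing of $H^{\geq1}(\Z_p^h,Q)$, neither side changes if $S$ is replaced by a dense open $S'$. We may thus assume that $\ell$ is invertible on $S'$, and that $Q$ is an extension of an abelian scheme $\mathcal A$ by the product of a torus $T_1$ and a vector group. Both sides vanish for the vector group, as does its $H^4_c$, so we may divide by it.

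For $T_1$, the maps $\alpha^0,\alpha^1$ are bijective by \cite[II.4.6]{ADT}; in particular $H^2_c(S',T_1)$ is finite. For $\mathcal A$, the map $\alpha^1$ is bijective by \cite[II.5.2]{ADT}, because $\Sha(A_Q)$ is finite. The $\ell$-primary part of $H^3_c(S',\mathcal A)$ is a quotient of the dual of the Tate module of $A_Q^t(\Q)$, so it vanishes. The long exact sequences now show that, for $Q$, the map $\alpha^0$ is bijective and $\alpha^1$ is surjective with finite kernel.

For $k$ a power of $\ell$, the group $H^2_c(S',Q[k])$ surjects onto $H^2_c(S',Q)[k]$. By Artin--Verdier duality it is dual to the middle term of
\[
0\to D^1/k\to\Ext^1_{S'}(Q[k],\Gm)\to\Ext^2_{S'}(Q,\Gm)[k]\to0.
\]
Passing to the limit, we see that $\ker\alpha^1$ is a quotient of the Pontryagin dual of the Tate module of $\Ext^2_{S'}(Q,\Gm)$. That dual is divisible, so the finite group $\ker\alpha^1$ is zero.

For general $Q$, map the exact sequence
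\[
H^1_c(S,\Phi)\to H^2_c(S,Q^\circ)\to H^2_c(S,Q)\to H^2_c(S,\Phi)\to H^3_c(S,Q^\circ)
\]
to
\[
I^\vee\to D^1(Q^\circ)^\vee\to D^1(Q)^\vee\to D^1(\Phi)^\vee\to D^0(Q^\circ)^\vee,
\]
where $I$ is the image of $D^1(Q^\circ)$ in $\Ext^2_S(\Phi,\Gm)$. As $I$ is finite, $H^1_c(S,\Phi)\to I^\vee$ is onto. The five lemma gives (ii).

(iii) The sheaf $\Phi$ is constructible, so its cohomology and Ext groups are finite. Lemma \ref{conn}, together with the finiteness of $\Sha$ for tori, shows that $D^1$ and $\sB$ are finite. By (ii), so is $H^2_c(S,Q)$. It remains to note that $H^i(\R,Q)$ is finite for $i\ge1$, for any model.

(iv) Since $H^0(S,\Phi)$ and $H^1(S,\Phi)$ are finitely generated, we may assume $Q=Q^\circ$. By \eqref{adelic}, $\sB$ is then finitely generated if and only if $\Sha(G)$ is finite. Apply Lemma \ref{dilate} to $G\to A_Q$. By (iii) for $Q_0$, the map $H^1(S,Q_1)\to H^1(S,Q_2)$ has finite kernel and cokernel. By \eqref{adelic} again, $\Sha(G)$ is finite if and only if $\Sha(A_Q)$ is.
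\end{proof}

\subsection{Multiplicativity}

\begin{proposition}\label{mult}
Let $K=[Q'\to Q]$ be a pair with $\Sha(A_Q)$ finite. Assume that either

(a) $Q'$ is affine, or

(b) $Q'$ is the kernel of a smooth surjection of models $Q\to Q''$.

\noindent If two of $Q',Q,K$ are admissible, then so is the third, and
\[
\chi(K)=\chi(Q)/\chi(Q'),\qquad\nu(K)=\nu(Q)-\nu(Q').
\]
In case (b), the invariants of $K$ are those of $Q''$.
\end{proposition}
\begin{proof}
The last statement is clear. The abelian varieties involved are isogeny factors of $A_Q$, so they all have finite $\Sha$. Define $b$ and $c$ by the exact sequences
\begin{gather}
0\to\sU_\infty(K)\to Q'(\R)\to Q(\R)\to\sP_\infty(K)\to b\to0,\label{s1}\\
0\to D^0(K)\to D^0(Q)\to D^0(Q')\to D^1(K)\to D^1(Q)\to D^1(Q')\to c\to0.\label{s2}
\end{gather}
Thus $b=\ker(H^1(\R,Q')\to H^1(\R,Q))$ is finite. By Proposition \ref{duality}(ii),
\[
c^\vee=\ker\bigl(H^2_c(S,Q')\to H^2_c(S,Q)\bigr).
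\]
The group $c$ is finite too. In case (a), this is because $D^1(Q')$ is finite. In case (b), it is because $c$ is finitely generated and $c^\vee$ is a quotient of the finitely generated group $H^1_c(S,Q'')$.

For any pair, let $C(K)$ be the mapping fibre of $R\Gamma(S,K)\to\tau_{\ge1}R\Gamma(\R,K)$. Its cohomology groups in degrees $-1,0,1,2$ are $\sU$, $\sP$, $\sB$ and $H^2_c(S,K)$. Let $C'$ be the cone of $C(Q')\to C(Q)$. The cone of $\tau_{\ge1}R\Gamma(\R,Q')\to\tau_{\ge1}R\Gamma(\R,Q)$ differs from $\tau_{\ge1}R\Gamma(\R,K)$ only by the group $b$ in degree zero. So there is a triangle $C'\to C(K)\to b$, and we obtain exact sequences
\begin{gather}
0\to\sU(K)\to\sP(Q')\to\sP(Q)\to H^0C'\to\sB(Q')\to\sB(Q)\to H^1C'\to c^\vee\to0,\label{s3}\\
0\to H^0C'\to\sP(K)\to b\to H^1C'\to\sB(K)\to0.\label{s4}
\end{gather}
By Proposition \ref{duality}, all the groups in \eqref{s2}--\eqref{s4} are finitely generated.

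In both cases $\sU(K)$ is a discrete subgroup of $\sU_\infty(K)$, so $H^{-1}\cR(K)=0$. Being Yoneda products, the maps $\rho^i$ give, up to signs, a morphism from the exact sequence
\[
0\to H^0\cR(Q')\to H^0\cR(Q)\to H^0\cR(K)\to H^1\cR(Q')\to H^1\cR(Q)\to H^1\cR(K)\to0
\]
to the $\R$-dual of \eqref{s2}. The five lemma gives the statement on admissibility, and \eqref{s2} gives the statement on $\nu$.

Write $\chi=e\,d/e_\infty$, where
\[
e=\frac{\mu(\sP)}{\mu(\sU)\mu(\sB)},\qquad e_\infty=\frac{\mu(\sP_\infty)}{\mu(\sU_\infty)},\qquad d^{-1}=\frac{\mu((D^1)^*)}{\mu((D^0)^*)}.
\]
These are measures on the determinants of $R\Gamma(S,K)\otimes\R$, of $V(K(\R))$ and (through the $\rho^i$) of $\cR(K)$. Apply these three exact functors to $0\to Q\to K\to Q'[1]\to0$. The resulting isomorphisms of determinants are compatible with those coming from \eqref{regmap}, because determinants respect $3\times3$ diagrams of complexes \cite{KM}. Under these isomorphisms, Lemma \ref{fubini} gives
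\[
e(K)=\frac{[b]}{[c]}\cdot\frac{e(Q)}{e(Q')},\qquad e_\infty(K)=[b]\cdot\frac{e_\infty(Q)}{e_\infty(Q')},\qquad d(K)=[c]\cdot\frac{d(Q)}{d(Q')}.
\]
The first identity comes from \eqref{s3} and \eqref{s4}, and the third from \eqref{s2}. The second comes from \eqref{s1}, whose measures are compatible because they are so on Lie algebras. The factors $[b]$ and $[c]$ cancel in $\chi(K)$.
\end{proof}

\section{The proof of the main theorem}\label{proof}

For a model $Q$, put $\Lambda(Q,s)=L(Q,s)L(A_Q,s)$. Let $Y$ be the character lattice of the maximal torus of $Q^\circ_\Q$. Up to finitely many Euler factors, $\Lambda(Q,s)$ is the quotient of Artin $L$-functions
\begin{equation}\label{artin}
L(\Phi_Q(\overline\Q)\otimes\Q,\,s-1)\,/\,L(Y\otimes\Q,\,s).
\end{equation}
So it is meromorphic on $\mathbb C$, with real leading coefficient at $s=1$.

\begin{theorem}\label{single}
If $\Sha(A_Q)$ is finite, then $Q$ is admissible and
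\[
\Lambda(Q,s)\sim\pm\chi(Q)\,\beta(A_Q)\,(s-1)^{\nu(Q)+\rk A_Q(\Q)}.
\]
\end{theorem}

Both $\Lambda$ and $\beta$ are multiplicative in short exact sequences of models. By Proposition \ref{mult}, if the conclusion holds for two terms of such a sequence, it holds for the third. If it holds for a power $Q^k$ with $k\geq1$, it holds for $Q$. We use these two reductions freely. In particular, it is enough to treat $\Phi_Q$ and $Q^\circ$.

\subsection{\'Etale models}
This case is essentially known \cite{Tr,Mo1}; we check it in our normalization. There are three basic examples.

First, let $Q$ be the extension by zero of a finite locally constant sheaf on a dense open subset where its order is invertible. All the vector spaces vanish and $\Lambda=1$. By Artin--Verdier duality,
\[
\chi(Q)=\frac{[\sP][D^1]}{[Q(\R)][\sB][D^0]}=\frac1{[Q(\R)]}\prod_{i=0}^3[H^i_c(S,Q)]^{(-1)^i}.
\]
Here we used that the Tate cohomology groups $\hat H^{-1}(\R,Q)$ and $\hat H^0(\R,Q)$ have the same order. Tate's Euler characteristic formula \cite[II.2.13]{ADT} says that the right side is $1$.

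Second, let $Q$ be the direct image of $\Z$ on $\Spec\F_q$. Then $\sP=\Z$ and $\sB=0$. By \eqref{loc}, $D^0=0$ and $D^1=\Z$. The generator of $D^1$ is the pullback of the divisor sequence along the trace $Q\to i_{p*}\Z$. In this extension, the generator of $\sP$ lifts to $q\in\Q^\times$. So $\rho^1$ is multiplication by $\pm\log q$, whence $\chi=1/\log q$ and $\nu=-1$. This agrees with $\Lambda=(1-q^{1-s})^{-1}$.

Third, let $Q$ be the direct image of $\Z$ on the small \'etale site of $\Spec\cO_F$. Then $\sP=\Z$, $\sB=0$ and $\sP_\infty=\Z^{r_1+r_2}$. By \eqref{loc}, $D^0=\cO_F^\times$ and $D^1=\Pic(\cO_F)$. The map $\rho^0$ is dual to Dirichlet's logarithm map. So $Q$ is admissible, with $\chi=hR_F/w$ and $\nu=r_1+r_2-1$. As $\Lambda=\zeta_F(s-1)$, the conclusion is the class number formula at $0$.

By Artin's induction theorem, any finitely generated discrete Galois module $N$ admits a map $N^k\oplus N_1\to N_2$ with finite kernel and cokernel, where $k\ge1$ and $N_1,N_2$ are permutation modules. For a finite sheaf supported at $p$, we have $[\sP]=[\sB]$ and $D^0=0$, and by duality $[D^1]=[H^2(\F_p,Q)]=1$; so $\chi=1$. Artin induction over $\F_p$ and the second example now settle all sheaves with finite support. The conclusion for an \'etale model therefore depends only on its generic fibre. Artin induction over $\Q$ reduces it to the first and third examples.

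\subsection{Change of model}
We claim that, for $Q=Q^\circ$, the conclusion of Theorem \ref{single} depends only on $G=Q_\Q$. Given two such models, choose a subgroup $\kappa\subset G(\mathbb A_f)$ that serves for both in Lemma \ref{conn}. The groups $D^i$ depend only on $G$. So does $\cR(Q)$, which by \eqref{adelic} is the complex $\sP_\kappa\otimes\R\to V(G(\R))$. The same applies to extensions of $Q$ by $\Gm$, and hence to the $\rho^i$. Thus admissibility and $\nu$ depend only on $G$.

Fix a non-zero invariant form $\omega$ of top degree on $G$, and let $a_Q\omega$ generate the invariant top forms on $Q$. By \eqref{adelic} and Lemma \ref{fubini}, $\chi(Q)$ equals
\begin{equation}\label{index}
[Q(\hat\Z):\kappa]\,/\,|a_Q|
\end{equation}
times a constant common to the two models.

On the other hand, counting points on tori, abelian varieties and unipotent groups, and then using smoothness, we find
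\[
L_p(Q,1)=[Q(\F_p)]\,p^{-\dim G}=|a_Q|_p\int_{Q(\Z_p)}|\omega|_p.
\]
The two $L$-functions agree outside a finite set of primes, which we may take as large as we like. By the product formula, the product of the $L_p(Q,1)$ over this set also equals \eqref{index} times a common constant. This proves the claim.

\subsection{Connected groups}
For $Q=\mathbb G_a$ we have $\sP=\Z$, $\sP_\infty=\R$ and $\sB=D^0=D^1=0$. So $\chi=1=\Lambda$.

For $Q=\Res_{\cO_F/\Z}\Gm$ we have $\sP=\cO_F^\times$, $\sB=\Pic(\cO_F)$ and $D^1=0$, and the norm generates $D^0$. Admissibility is Dirichlet's unit theorem. In the coordinates $\log|x|_v$, with normalized absolute values, $\mu(\sP_\infty)$ is $2^{r_1}(2\pi)^{r_2}|d_F|^{-1/2}$ times Lebesgue measure. So $\nu=1$ and
\[
\chi^{-1}=\frac{2^{r_1}(2\pi)^{r_2}hR_F}{w\sqrt{|d_F|}}.
\]
As $\Lambda=\zeta_F(s)^{-1}$, the conclusion is the class number formula at $1$.

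For any torus $T_1$ over $\Q$, Artin induction gives an isogeny $T_1^k\times T_2\to T_3$, where $T_2,T_3$ are products of tori $\Res_{F/\Q}\Gm$. Lemma \ref{dilate} extends it to an exact sequence of models with \'etale kernel. So the theorem holds for tori. It follows that it holds whenever $A_Q=0$.

Next let $Q$ be the identity component of the N\'eron model of an abelian variety $J$. Then $V_\ell Q(\overline\F_p)$ is the space of inertia invariants of $V_\ell J(\overline\Q)$, so $\Lambda=1$. We have $D^0=0$ and $D^1=J^t(\Q)$, and $\sP_\infty$ is compact of volume $\Omega_J$. To evaluate $\rho^1$ on $x\in Q(\Z)$ and an extension $\tilde Q$, one lifts $x$ to $\tilde Q(\Z)$ and takes its image in $V(\tilde Q(\R))=V(\R^\times)=\R$. By Bloch's theorem \cite[\S1]{Bl}, this is the N\'eron--Tate pairing up to sign. So $Q$ is admissible. The localization sequence of Lemma \ref{conn} becomes
\[
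0\to\sP\to J(\Q)\to\prod_pJ(\Q_p)/Q(\Z_p)\to\sB\to\Sha(J)\to0,
\]
and its middle term has order $\prod_pc_p$. Hence $\chi(Q)=\beta(J)^{-1}$ and $\nu(Q)=-\rk J(\Q)$, as required.

Finally, for any $Q=Q^\circ$, apply Lemma \ref{dilate} to $G\to A_Q$. The theorem holds for $Q_0$ and $Q_2$. So it holds for $Q_1$, and therefore for $Q$. This proves Theorem \ref{single}.\qed

\subsection{Completion of the proof of Theorem \ref{main}}
Let $K=[Q'\to Q]$ be as in Proposition \ref{present}. By Proposition \ref{duality}(iii) for $Q'$, the map $H^1(S,Q)\to H^1(S,K)$ has finite kernel and cokernel. Since $A_Q$ is isogenous to $A$, Proposition \ref{duality}(iv) gives the first assertion.

Suppose that $\Sha(A)$ is finite. Theorem \ref{single} applies to $Q$ and $Q'$. By Proposition \ref{mult}(a), the pair $K$ is admissible, with $\chi(K)=\chi(Q)/\chi(Q')$ and $\nu(K)=\nu(Q)-\nu(Q')$. Also
\[
L(X,M,s)L(A,s)=\Lambda(Q,s)/\Lambda(Q',s).
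\]
This proves \eqref{mainid} up to sign.

Put $N=\Phi_Q(\overline\Q)\otimes\Q$; its Galois invariants have dimension $n$. For real $s>1$, each individual Euler factor is positive, and so is the denominator of \eqref{artin}. The sign we need is therefore that of $L(N,s)$ for small $s>0$. The function $L(N,s)$ is positive for $s>1$ and has order $-n$ at $s=1$. So it has sign $(-1)^n$ just to the left of $1$. The representation $N$ is orthogonal, so its root number is $1$ \cite{FQ}. The gamma factors are positive on $(0,1)$, so the functional equation gives the same sign just to the right of $0$.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) is immediate. For (ii), BSD is invariant under Weil restriction \cite{Mi}, so it is enough to consider an abelian variety $J$ over $\Q$. Take a smooth surface cut out in $J^t\times\mathbb P^2$ by very ample divisors. By the Lefschetz theorem its Picard variety is $J$. Its closure in a projective space over $\Z$ is flat and of dimension three. Now apply Theorem \ref{main}.
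\end{proof}

\section{Comparison with the case of regular surfaces}\label{compare}

In this section the coefficients are trivial and $X$ is regular and connected. Write $\cO(X)=\cO_F$, and let $X_0/F$ be the generic fibre. Since $\Br(X)$ is torsion, $\sB$ is finitely generated only if it is finite. For a finite place $v$, let $q_v$ be the order of the residue field. For an irreducible component $C$ of $X_v$, let $r_C$ be the number of its geometric components.

\begin{proposition}\label{regular}
In any dimension,
\[
L(X,s)=\frac{\zeta_F(s)\,L(\NS(X_{0,\overline F})\otimes\Q,s-1)}{L(\Pic^0_{X_0/F},s)}\cdot\prod_v\frac{1-q_v^{1-s}}{\prod_{C\subset X_v}(1-q_v^{r_C(1-s)})}.
\]
\end{proposition}
\begin{proof}
Let $O$ be the strict henselization of $\cO_F$ at $v$. Let $F'$ be its fraction field, $I$ the inertia group, and $\Sigma$ the set of geometric components of $X_v$. Since $X$ is regular and $\Br(F')=0$, the sequence
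\[
0\to\Z\to\Z^\Sigma\to\Pic(X\otimes_{\cO_F}O)\to\Pic(X_{0,\overline F})^I\to0
\]
is exact. Its last term is an extension of a subgroup of finite index in $\NS(X_{0,\overline F})^I$ by $\Pic^0_{X_0/F}(F')$. The latter group has an $\ell$-divisible subgroup of finite index. The difference between the rationalized $\ell$-adic completion and $V_\ell$ is additive in exact sequences. By Kummer theory, its value on $\Pic(X\otimes\Z_p^{sh})$ is $E^2_p(1)-E^1_p(1)$. Finally, the spaces $E^0_p$ contribute $\zeta_F(s)$.
\end{proof}

Suppose now that $\dim X=2$. Let $\delta$ and $\delta_v$ be the indices of $X_0$ over $F$ and $F_v$. Let $\Pic^0(X)$ be the kernel of the degree. Let $\Delta$ be the absolute value of the determinant of the Arakelov pairing on $\Pic^0(X)$, divided by $[\Pic(X)_{tor}]^2$.

\begin{proposition}\label{surface}
We have $D^0=\cO_F^\times$, $D^1=\Pic(X)$, $\mathfrak p=H^1(X,\cO)$ and $\sB=\ker(\Br(X)\to\Br(X_\R))$. If $\sB$ is finite, then
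\[
\chi(X)=\frac{2^{r_1}(2\pi)^{r_2}R_F^2}{w^2\sqrt{|d_F|}}\cdot\frac{\prod_{v\mid\infty}\delta_v}{\delta^2\cdot\Delta\cdot[\sB]\cdot\vol(\Pic^0(X_\R))}.
\]
Up to sign and a power of two, this is the number $\chi(X,1)$ of \eqref{LRconj}.
\end{proposition}
\begin{proof}
The fibres are curves, so $\Pi$ is smooth. Hence $Q=\Pi$ and $\mathfrak p=H^1(X,\cO)$. Artin's theorem \cite[3.1]{Gr} gives $\Br(X\otimes\Z_p^{sh})=0$, and so the description of $\sB$.

The Deligne pairing $\mathcal N\mapsto\langle-,\mathcal N\rangle$ of \cite[1.3]{De} maps the divisor sequence
\[
0\to\cO_F^\times\to F^\times\to\bigoplus_C\Z\to\Pic(X)\to\Pic(X_0)\to0
\]
to \eqref{loc}; here $C$ runs over the components of the closed fibres. On the two generic terms this map is bijective, by the autoduality of the Jacobian. On the middle term it sends $C$ to $\mathcal L\mapsto\deg(\mathcal L|_C)$. This is bijective too, because the degrees on the reduced components identify $\NS(X_{\overline\F_p})$ with the free group on those components \cite[9.2]{BLR}. The five lemma now identifies $D^0$ and $D^1$.

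On line bundles of degree zero, the canonical metric on the Deligne pairing is continuous and multiplicative. So $\rho^1$ restricts on $\Pic^0(X)$ to the Arakelov pairing, up to sign. The sequence \eqref{seven} breaks up into
\begin{gather*}
0\to V(\cO_F^\times)\to V((F\otimes\R)^\times)\to(\delta\Z)^*\to0,\qquad\Pic^0(X)^*\cong V(\Pic^0(X)),\\
0\to V(\delta\Z)\to V(\Pic(X_\R))\to(\cO_F^\times)^*\to0.
\end{gather*}
These contribute respectively
\[
\frac{2^{r_1}(2\pi)^{r_2}R_F}{w\,\delta\sqrt{|d_F|}},\qquad\frac1\Delta,\qquad\frac{R_F\prod_{v\mid\infty}\delta_v}{w\,\delta\,\vol(\Pic^0(X_\R))}.
\]
Dividing their product by $[\sB]$ gives the formula.

The identity component of $\Pic^0(X_\R)$ is $H^1(X_\R,\cO)/H^1(X(\mathbb C),\Z(1))^+$, and its volume is the period denoted $\chi(\gamma_X)$ in \cite{LR}. Its index in $\Pic^0(X_\R)$, the index of $\sB$ in $\Br(X)$ and the $\delta_v$ for $v\mid\infty$ are powers of two. The last assertion follows by comparison with the expression for $\chi(X,1)$ in \cite[\S7]{LR}.
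\end{proof}

\begin{thebibliography}{99}
\bibitem{Bl} S. Bloch, \emph{A note on height pairings, Tamagawa numbers, and the Birch and Swinnerton-Dyer conjecture}, Invent. Math. 58 (1980).
\bibitem{Bo} A. Borel, \emph{Some finiteness properties of adele groups over number fields}, Publ. Math. IH\'ES 16 (1963).
\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.
\bibitem{De} P. Deligne, \emph{La formule de dualit\'e globale}, SGA 4, Expos\'e XVIII.
\bibitem{FM} M. Flach and B. Morin, \emph{Weil-\'etale cohomology and zeta-values of proper regular arithmetic schemes}, Doc. Math. 23 (2018).
\bibitem{FS} M. Flach and D. Siebel, \emph{Special values of the zeta function of an arithmetic surface}, arXiv:1909.07465.
\bibitem{FQ} A. Fr\"ohlich and J. Queyrut, \emph{On the functional equation of the Artin $L$-function for characters of real representations}, Invent. Math. 20 (1973).
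\bibitem{Ge} T. Geisser, \emph{Tate's conjecture and the Tate--Shafarevich group over global function fields}, arXiv:1801.02406.
\bibitem{GS} T. Geisser and T. Suzuki, \emph{Special values of $L$-functions of one-motives over function fields}, arXiv:2009.14504.
\bibitem{Gr} A. Grothendieck, \emph{Le groupe de Brauer III}, in Dix expos\'es sur la cohomologie des sch\'emas, 1968.
\bibitem{JP} B. Jordan and B. Poonen, \emph{The analytic class number formula for $1$-dimensional affine schemes}, Bull. London Math. Soc. 52 (2020).
\bibitem{Kl} S. Kleiman, \emph{Les th\'eor\`emes de finitude pour le foncteur de Picard}, SGA 6, Expos\'e XIII.
\bibitem{KM} F. Knudsen and D. Mumford, \emph{The projectivity of the moduli space of stable curves I}, Math. Scand. 39 (1976).
\bibitem{Li} S. Lichtenbaum, \emph{Special values of zeta functions of schemes}, arXiv:1704.00062.
\bibitem{LR} S. Lichtenbaum and N. Ramachandran, \emph{Values of zeta functions of arithmetic surfaces at $s=1$}, arXiv preprint, 2021.
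\bibitem{Mi} J. S. Milne, \emph{On the arithmetic of abelian varieties}, Invent. Math. 17 (1972).
\bibitem{ADT} J. S. Milne, \emph{Arithmetic duality theorems}, second edition, 2006.
\bibitem{Mo1} A. Morin, \emph{Special values of $L$-functions on regular arithmetic schemes of dimension $1$}, arXiv:2108.00811.
\bibitem{Mo2} A. Morin, \emph{Tori over number fields and special values at $s=1$}, arXiv:2210.09102.
\bibitem{On} T. Ono, \emph{On the Tamagawa number of algebraic tori}, Ann. of Math. 78 (1963).
\bibitem{Ra} M. Raynaud, \emph{Sp\'ecialisation du foncteur de Picard}, Publ. Math. IH\'ES 38 (1970).
\bibitem{Ta} J. Tate, \emph{On the conjectures of Birch and Swinnerton-Dyer and a geometric analog}, S\'em. Bourbaki 306 (1966).
\bibitem{Tr} M.-H. Tran, \emph{Weil-\'etale cohomology and special values of $L$-functions}, arXiv:1611.01720.
\bibitem{Ts} J. Tsimerman, \emph{The existence of an abelian variety over $\overline\Q$ isogenous to no Jacobian}, Ann. of Math. 176 (2012).
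\end{thebibliography}
\end{document}
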